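# Self-dual codes from hyperbolic 3-manifolds: genus, cohomology and volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreck and Puppe proved that every binary self-dual code comes from an involution with the maximal number of isolated fixed points on some 3-manifold. For codes of length $k\ge 8$ we show that the manifold can be taken hyperbolic, of the least possible Heegaard genus, and with no other symmetry. One can also prescribe any admissible integral cup product form, or require volume $O(k^2)$. Without the maximality condition we find the exact order of the volume needed: $k^2/\log k$ suffices for every code and is necessary for almost every code.

## 1. Results

Let $M$ be a closed connected orientable 3-manifold. Let $\tau$ be a smooth involution of $M$ with exactly $k>0$ fixed points $p_1,\dots,p_k$, and put $G=\langle\tau\rangle$. A class $u\in H^1_G(M;\mathbb F_2)$ is a double cover of $M$ together with an involution lifting $\tau$. Its value $u(p_i)$ is $1$ if the lift exchanges the two points over $p_i$, and $0$ otherwise. The vectors $(u(p_1),\dots,u(p_k))$ form a code $C\subset\mathbb F_2^k$, which is self-dual [KP, Theorem 1].

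We call $(M,\tau)$ a *realization* of $C$. It is *maximal* if $k=\dim H^*(M;\mathbb F_2)$. It is *hyperbolic* if $\tau$ is an isometry of a hyperbolic metric on $M$.

Write $k=2g+2$. For a maximal realization, forgetting the lift identifies $C/\langle\mathbf 1\rangle$ with $H^1(M;\mathbb F_2)$, and the triple cup product becomes
$$\mu_C(x,y,z)=\sum_i x_iy_iz_i$$
(Puppe [Pu]). An *integral lift* of $\mu_C$ is an alternating trilinear form $\mu$ on $\mathbb Z^g$ together with an isomorphism of its mod 2 reduction with $\mu_C$. Lifts exist because $\mu_C$ is alternating.

### Previous results

Kreck and Puppe [KP, Theorems 3 and 6] proved that every self-dual code has a maximal realization, and that a doubly even code has one by a Spin-involution. Their proof uses bordism and surgery. It does not control the geometry, genus, integral cup product or size of $M$.

Kreck [Kr] has announced an extension of the existence statement to higher odd dimensions, and Chinburg and Zhang [CZ] proved an arithmetic analogue. Chen, Lü and Yu [CLY] constructed explicit maximal realizations on small covers; in dimension 3 these give only codes of minimum distance 4. Without an involution, Sullivan [Su] realized every integral alternating trilinear form by a 3-manifold. To my knowledge, [KP] is still the strongest realization theorem for arbitrary self-dual codes in dimension 3.

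### New results

Below, $\kappa_0,\kappa_1,\kappa_2$ are positive absolute constants.

**Theorem A.** *Let $C$ be a binary self-dual code of length $k=2g+2\ge8$, and let $\mu$ be any integral lift of $\mu_C$. Then $C$ has maximal hyperbolic realizations $(M,\tau)$, on infinitely many pairwise non-homeomorphic manifolds, such that:*

1. *$H_1(M;\mathbb Z)\cong\mathbb Z^g$, and the triple cup product on $H^1(M;\mathbb Z)$ is $\mu$;*
2. *the Heegaard genus of $M$ and the rank of $\pi_1M$ both equal $g$;*
3. *$\operatorname{Isom}(M)=\{1,\tau\}$;*
4. *if $C$ is doubly even, then $\tau$ is a Spin-involution in the sense of [KP].*

*For at least one lift $\mu$, all these manifolds can be chosen to have volume at most $\kappa_0k^2$.*

By (3) and Mostow rigidity, the manifold alone determines the code up to equivalence.

Let $\operatorname{vol}(C)$ be the infimum of the volumes of all hyperbolic realizations of $C$, maximal or not.

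**Theorem B.**

*(a) Every self-dual code of length $k$ satisfies $\operatorname{vol}(C)\le\kappa_2k^2/\log k$.*

*(b) For large $k$, all but a fraction $2^{-k^2/20}$ of the self-dual codes of length $k$ satisfy $\operatorname{vol}(C)\ge\kappa_1k^2/\log k$.*

Thus the volume bound in Theorem A is optimal up to a factor $O(\log k)$. I do not determine whether that factor can be removed for maximal realizations. Parts (1) and (2) of Theorem A are optimal in the following sense.

**Proposition 1.** *Every realization of $C$ has Heegaard genus and rank at least $g$. The integral triple cup product of every maximal realization is an integral lift of $\mu_C$.*

*Proof.* Every fixed point has index $+1$. The Lefschetz formula therefore gives
$$k\le\dim H^*(M;\mathbb Q)\le\dim H^*(M;\mathbb F_2).$$
Hence $b_1(M)\ge g$. In the maximal case both inequalities are equalities, so $H^1(M;\mathbb Z)\otimes\mathbb F_2=H^1(M;\mathbb F_2)$. ∎

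Together with Theorem A, this gives an equivariant form of Sullivan's theorem.

**Corollary.** *For $g\ge3$, an alternating trilinear form on $\mathbb Z^g$ is the cup product form of a maximal realization if and only if its mod 2 reduction is isomorphic to some $\mu_C$.*

### General tools

We use Perelman's geometrization theorem and the following two results.

- **(DL)** A smooth finite group action on a closed hyperbolic 3-manifold is smoothly conjugate to an isometric action [DL, Theorem H].
- **(V)** Suppose a closed hyperbolic 3-manifold is triangulated by $n$ tetrahedra, or is a Dehn filling of a compact manifold so triangulated. Then its volume is at most $v_3n$, where $v_3$ is the volume of the regular ideal tetrahedron [Th, Chapter 6].

Constants in $O(\cdot)$ are absolute unless a subscript is shown. For standard facts on mapping class groups see [FM].

## 2. Codes from Heegaard splittings

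Until Section 6 we assume $g\ge3$. A *curve* is an essential simple closed curve, usually taken up to isotopy. We write $t_\gamma$ for the Dehn twist about $\gamma$. Two curves *cross* if their geometric intersection number is positive. A family *fills* if every curve crosses one of its members.

Let $H$ be the boundary connected sum of a row of $g$ identical solid tori, and let $\Sigma=\partial H$. Let $\iota$ be the rotation of $H$ by $\pi$ about the axis of the row. On $\Sigma$ it is the hyperelliptic involution: it has fixed points $p_1,\dots,p_k$ and acts by $-1$ on $H_1(\Sigma)$. Let $c_1,\dots,c_{2g+1}$ be the standard chain of $\iota$-invariant curves, with $c_i$ passing through $p_i$ and $p_{i+1}$.

Fix an $\iota$-invariant triangulation of $H$, using one pattern, independent of $g$, on each solid torus. The *length* of a curve is the least number of times a transverse representative meets the edges of $\Sigma$.

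Every nonzero class in $H_1(\Sigma;\mathbb F_2)$ is represented by a curve of length $O(g)$. Indeed, represent its nonzero components in the torus summands by curves from a fixed list of three, and band these together along the row.

Let $j=w^{-1}\iota w$, where $w$ is an orientation-preserving diffeomorphism of $\Sigma$. Take a second copy $H'$ of $H$ and put
$$M(j)=H\cup(\Sigma\times[0,1])\cup H',\qquad (x,0)\sim x\in\partial H,\quad (x,1)\sim j(x)\in\partial H'.$$
Let $\tau$ exchange $H$ and $H'$ by the identity map, and set $\tau(x,t)=(jx,1-t)$. This is an involution whose fixed points are the $k$ points $(w^{-1}p_i,\frac12)$.

Since $j_*=-1$, we have $H_1(M(j);\mathbb Z)=H_1(H;\mathbb Z)=\mathbb Z^g$. Hence $\tau$ is maximal, and $M(j)$ has Heegaard genus and rank $g$.

**Lemma 2.** *The code of $M(j)$, and the identification of its quotient by $\langle\mathbf1\rangle$ with $H^1(H;\mathbb F_2)$, depend only on the action of $w$ on $H_1(\Sigma;\mathbb F_2)$. Every self-dual code of length $k$ occurs, with $w$ a product of at most $g$ twists about curves of length $O(g)$.*

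*Proof.* Let $E\subset\mathbb F_2^k$ be the even weight code. Define
$$\theta:E\to H_1(\Sigma;\mathbb F_2),\qquad \theta(e_i+e_{i+1})=[c_i].$$
This map is onto, carries the inner product to the intersection form, and has kernel $\langle\mathbf1\rangle$. So self-dual codes correspond under $\theta$ to Lagrangian subspaces. Let $L$ be the Lagrangian $\ker(H_1(\Sigma;\mathbb F_2)\to H_1(H;\mathbb F_2))$.

Let $u$ be an equivariant double cover with value vector $x$. The loop $w^{-1}c_i\times\{\frac12\}$ is the union of an arc between two fixed points and its image under $\tau$. The monodromy of $u$ along it is therefore
$$x_i+x_{i+1}=\theta(x)\cdot[c_i].$$
Thus the underlying class of $u$, restricted to $\Sigma$, is Poincaré dual to $w_*^{-1}\theta(x)$. This class vanishes on $L$, so $\theta(x)\in w_*L$. By dimension, the code is $\theta^{-1}(w_*L)$. This proves the first assertion.

If $L_1\ne L_2$ are Lagrangians, choose $a\in L_1$ and $b\in L_2$ with $a\cdot b=1$. The transvection along $a+b$ fixes $L_1\cap L_2$ pointwise and sends $a$ to $b$. It therefore moves $L_1$ to a Lagrangian having larger intersection with $L_2$. So at most $g$ transvections carry $L$ to any given Lagrangian. Each is induced by a twist about a curve of length $O(g)$. ∎

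## 3. Prescribing the cup product

Identify $H^1(M(j);\mathbb Z)$ with $H^1(H;\mathbb Z)$, and put $\Lambda=H_1(H;\mathbb Z)$. The triple cup product of $M(j)$ is then an element $\mu(j)\in\bigwedge^3\Lambda$.

Let $\mathcal I$ be the Torelli group of $\Sigma$. By Lemma 2, conjugating $j$ by an element of $\mathcal I$ does not change the code. The next proof adapts Johnson's mapping torus description of his homomorphism [Jo].

**Lemma 3.** *There is a surjective homomorphism $\nu:\mathcal I\to\bigwedge^3\Lambda$, vanishing on twists about separating curves, such that*
$$\mu(f^{-1}jf)=\mu(j)+2\nu(f)\qquad(f\in\mathcal I).$$

*Proof.* Let $\mathbb T=(\Lambda\otimes\mathbb R)/\Lambda$, and let $Y\subset\mathbb T$ be the wedge of the coordinate circles for some basis. Choose $a:H\to Y$ inducing the identity on $\Lambda$.

Suppose $\phi$ is an orientation-preserving diffeomorphism of $\Sigma$ acting on $H_1(\Sigma)$ by a sign $\epsilon_\phi$. Then there is a homotopy $h:\Sigma\times[0,1]\to\mathbb T$ from $a|_\Sigma$ to $\epsilon_\phi\,a\phi$. It defines a class
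$$\nu(\phi)\in H_3(\mathbb T,Y)=H_3(\mathbb T)=\textstyle\bigwedge^3\Lambda .$$
Two choices of $h$ differ by a map $\Sigma\times S^1\to\mathbb T$ homotopic to $(x,t)\mapsto a(x)+tv$ for some $v\in\Lambda$. That map factors through the 2-complex $Y\times S^1$, so $\nu(\phi)$ is well defined.

The maps $a$, $h$ and $-a$ combine to a map $M(j)\to\mathbb T$ inducing the identity on $\Lambda$. Hence $\nu(j)=\mu(j)$.

Concatenating homotopies, and using that $-1$ acts by $-1$ on $H_3(\mathbb T)$, gives
$$\nu(\phi\psi)=\nu(\psi)+\epsilon_\psi\,\nu(\phi).$$
So $\nu$ is a homomorphism on $\mathcal I$, and
$$\nu(f^{-1}jf)=\nu(f)+\nu(j)-\nu(f^{-1})=\nu(j)+2\nu(f).$$

For $f\in\mathcal I$, the class $\nu(f)$ is the image of the fundamental class of the mapping torus of $f$. It may be computed after replacing $a|_\Sigma$ by any homotopic map to $\mathbb T$. For a separating twist, make $a$ constant on the twisting annulus and take the constant homotopy. This gives $\nu=0$.

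Now let $S\subset\Sigma$ have genus one and two boundary curves, oriented to have the same homology class $\gamma$. Let $\alpha,\beta$ be a symplectic pair in $S$, and put $v=a_*\gamma$. Take exterior collars $\mathbb R/\mathbb Z\times[0,1]$ with $\mathbb R/\mathbb Z\times\{1\}\subset\partial S$. Arrange that $a(t,s)=tv$ on both collars.

The bounding pair map $f\in\mathcal I$ is $(t,s)\mapsto(t+s,s)$ on the collars and the identity elsewhere. Let $\rho$ equal $1$ on $S$, $s$ on the collars, and $0$ elsewhere. Then $h(x,u)=a(x)+u\rho(x)v$ is a homotopy from $a$ to $af$. It has rank at most 2 outside $S\times[0,1]$. So for a translation-invariant 3-form $\omega$,
$$\int h^*\omega=\pm\int_Sa^*\big(\omega(v,\cdot,\cdot)\big)=\pm\,\omega(v,a_*\alpha,a_*\beta).$$
Thus $\nu(f)=\pm\,a_*\alpha\wedge a_*\beta\wedge a_*\gamma$.

Choose a symplectic basis $\alpha_i,\beta_i$ of $H_1(\Sigma)$ with $a_*\beta_i=0$. For distinct $p,q,r$, the triple
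$$(\alpha,\beta,\gamma)=(\alpha_p,\ \beta_p+\alpha_q,\ \alpha_r)$$
is realized by such a subsurface, because the mapping class group surjects onto $Sp_{2g}(\mathbb Z)$. The resulting values of $\nu$ generate $\bigwedge^3\Lambda$. ∎

## 4. Hyperbolicity and symmetry

Let $\mathcal D$ be the set of *meridians*, that is, curves bounding discs in $H$. The *distance* of a Heegaard splitting is the distance in the curve graph between the meridian sets of its two sides. We use two known results.

- A splitting of distance at least 3 has a hyperbolic underlying manifold ([He] and geometrization).
- A genus $g$ splitting of distance greater than $2g$ is the only genus $g$ Heegaard surface of its manifold, up to isotopy [ST].

For curves $x,y$ crossing $\gamma$, let $d_\gamma(x,y)$ be the diameter of the union of their projections to the annular complex of $\gamma$ [MM, §2]. It satisfies the triangle inequality and is natural under diffeomorphisms. We need three further properties.

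- **(P1)** If $x,y$ do not cross each other, then $d_\gamma(x,y)\le2$. In general $d_\gamma(x,y)$ is bounded in terms of the intersection number of $x$ and $y$. Also $d_\gamma(x,t_\gamma^nx)=|n|+O(1)$.
- **(P2)** There is $B\ge2$ with the following property. If $x,\gamma,\delta$ cross pairwise and $d_\gamma(x,\delta)>B$, then $d_\delta(x,\gamma)\le B$ [Be, Theorem 4.3].
- **(P3)** If $\gamma$ crosses every meridian, then $d_\gamma$ is bounded on $\mathcal D\times\mathcal D$ [MS, Theorem 10.1].

### 4.1 Some separating curves

Let $c_0$ be the Humphries curve meeting $c_4$ once, so that the twists about $c_0,\dots,c_{2g}$ generate the mapping class group. Each of the $2g$ intersecting pairs among these curves has a one-holed torus as a regular neighbourhood. Let $\mathcal S$ be the set of boundaries of these tori. Its members are separating and have length $O(1)$.

Recall that a non-peripheral curve in a one-holed torus is determined by its homology class up to sign.

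**Lemma 4.**

*(a) The family $\mathcal S$ fills, and its crossing graph is connected.*

*(b) An orientation-preserving mapping class fixing every member of $\mathcal S$ is trivial.*

*(c) For every conjugate $j$ of $\iota$, some $\gamma\in\mathcal S$ crosses $j\gamma$.*

*Proof.* (a) Suppose $z$ crosses no member of $\mathcal S$. If $z$ crossed some $c_i$ with $1<i<2g$, it would lie in the tori of both $\{c_{i-1},c_i\}$ and $\{c_i,c_{i+1}\}$. Then $[z]=\pm[c_i]$, so $z=c_i$, which is absurd.

The chain $c_1,\dots,c_{2g}$ fills, so $z$ crosses one of its ends, say $c_1$. Then $z$ lies in the torus of $\{c_1,c_2\}$ and does not cross $c_2$. So $z=c_2$, which crosses $c_3$, a contradiction. Thus $\mathcal S$ fills. The complementary regions of its geodesic representatives are discs, so their union is connected.

(b) Such a class has finite order, because $\mathcal S$ fills. It preserves each of the tori, because $g\ge3$. Intersecting their homology lattices shows that it preserves $\pm[c_i]$ for $1<i<2g$.

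On the homology of each torus it therefore acts by a finite order element of $SL_2(\mathbb Z)$ with an integral eigenvector, hence by $\pm1$. So it fixes $c_0,\dots,c_{2g}$ and is central. The centre is trivial for $g\ge3$.

(c) By (b), some $\gamma\in\mathcal S$ has $j\gamma\ne\gamma$. Let $P$ be the one-holed torus it bounds. If $\gamma$ and $j\gamma$ did not cross, then $P$ and $jP$ could be made disjoint. But $j_*=-1$, so they carry the same homology lattice, and the intersection form on it is nonzero. ∎

We also need a separating curve crossing every meridian. View each solid torus of $H$ as an interval bundle over a Möbius band, with the gluing discs vertical, using the same pattern each time. Then $H$ is an interval bundle over a surface with one boundary component. Let $b_0$ be the core of the vertical boundary annulus. It has length $O(g)$.

The complement of $b_0$ in $\Sigma$ deformation retracts to a double cover of the base, so it is $\pi_1$-injective in $H$. Thus $b_0$ crosses every meridian. Choose $\sigma\in\mathcal S$ crossing $b_0$. By (P1) and (P3), for a large fixed $m$ the separating curve
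$$b=t_{b_0}^m(\sigma)$$
crosses every meridian.

### 4.2 Twisting

**Proposition 5.** *For every conjugate $j$ of $\iota$ there are infinitely many mapping classes $f$ such that:*

*(a) $f$ is a product of powers of separating twists;*

*(b) $f$ is also a product of powers of twists about a sequence of curves of total length $O(g^2)$;*

*(c) the manifolds $M(f^{-1}jf)$ are hyperbolic, pairwise non-homeomorphic, and have isometry group $\{1,\tau\}$.*

*Proof.* Choose $\gamma_1\in\mathcal S$ crossing $j\gamma_1$. In the crossing graph of $\mathcal S$, take a closed walk based at $\gamma_1$ that visits every vertex in at most $4g$ steps. Call this a *tour*. Repeat the tour $2g+1$ times, walk in at most $2g$ further steps to a curve crossing $b$, and finish with $b$. This gives a sequence $\gamma_1,\dots,\gamma_s=b$ with $s=O(g^2)$ in which consecutive curves cross.

For a large integer $N$ and $1\le i\le s$, put
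$$n_i=iN,\qquad f_i=t_{\gamma_1}^{n_1}\cdots t_{\gamma_i}^{n_i},\qquad \delta_i=f_{i-1}\gamma_i=f_i\gamma_i,$$
where $f_0=1$. Let $f=f_s$. Then (a) is clear, and (b) follows from $t_b^n=t_{b_0}^mt_\sigma^nt_{b_0}^{-m}$.

After applying $f$ to $\Sigma$, the meridian sets of $M=M(f^{-1}jf)$ become $f\mathcal D$ and $jf\mathcal D$. Put $\delta_{1-i}=j\delta_i$ and $n_{1-i}=n_i$ for $1\le i\le s$. Given $x,y\in\mathcal D$, put $\delta_{s+1}=fx$ and $\delta_{-s}=jfy$. Below, $O_j(1)$ denotes a bound that may depend on the choices made before $N$, but not on $N$, $x$ or $y$.

**Step 1: projections to the $\delta_i$.** Consecutive members of $\delta_{-s},\dots,\delta_{s+1}$ cross. Set $\gamma_0=j\gamma_1$ and $\gamma_{s+1}=x$. For $1\le i\le s$, properties (P1) and (P3) give
$$d_{\delta_i}(\delta_{i-1},\delta_{i+1})=d_{\gamma_i}(\gamma_{i-1},t_{\gamma_i}^{n_i}\gamma_{i+1})=n_i+O_j(1).$$
Applying $j$ gives the same estimate for $1-s\le i\le0$.

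We now use the standard induction based on (P2). Fix $p$. We claim that for $i>p$, the curve $\delta_p$ crosses $\delta_i$ and $d_{\delta_i}(\delta_p,\delta_{i-1})\le B$. This is clear for $i=p+1$. If it holds for $i$, then $d_{\delta_i}(\delta_p,\delta_{i+1})>B$ for large $N$. So $\delta_p$ crosses $\delta_{i+1}$ by (P1), and (P2) gives the claim for $i+1$.

The same argument works in the other direction. Hence all the $\delta_i$ cross pairwise, and
$$d_{\delta_i}(\delta_p,\delta_q)=n_i+O_j(1)\quad\text{if }p<i<q,\tag{1}$$
$$d_{\delta_i}(\delta_p,\delta_q)\le2B\quad\text{if }p,q>i.\tag{2}$$

**Step 2: the distance exceeds $2g$.** Suppose $z_0,\dots,z_\ell$ is a path in the curve graph from $jfy$ to $fx$ with $\ell\le2g$. By (1) and (P1), for each $1\le i\le s$ some vertex of the path does not cross $\delta_i$.

Apply this to the $2g+2$ indices at which tours begin or end. By the pigeonhole principle, one vertex $z$ crosses neither $\delta_p$ nor $\delta_q$, where $\gamma_p,\dots,\gamma_q$ contains a whole tour. By (1) and (P1), $z$ crosses no $\delta_i$ with $p\le i\le q$.

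Put $z'=f_{p-1}^{-1}z$. It does not cross $\gamma_p$, so it is fixed by $t_{\gamma_p}$. Therefore $z'=f_p^{-1}z$, and $z'$ does not cross $\gamma_{p+1}$. Continuing, $z'$ crosses no member of $\mathcal S$. This contradicts Lemma 4(a).

Thus $M$ is hyperbolic and has a unique genus $g$ Heegaard surface. By (DL) we may take $\tau$ to be an isometry.

**Step 3: there are no other large projections.** If a curve $z$ crosses every member of $f\mathcal D\cup jf\mathcal D$, put
$$e(z)=\min\{d_z(u,v):u\in f\mathcal D,\ v\in jf\mathcal D\}.$$
Otherwise put $e(z)=0$. By (1), $e(\delta_i)=n_i+O_j(1)$ for $1-s\le i\le s$. We claim that $e(z)=O_j(1)$, uniformly, for all other $z$.

Fix $x_0\in\mathcal D$. Choose a finite $j$-invariant set of curves $\mathcal M\supset\mathcal S\cup\{b,x_0\}$ which, for each $\gamma\in\mathcal S\cup\{b\}$, contains curves filling the two sides of $\gamma$. Then every curve other than $\gamma$ crosses a member of $\mathcal M$ that is fixed by $t_\gamma$. By (P1), all annular projections of $\mathcal M$ have diameter at most some $K=O_j(1)$.

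If $z\ne\delta_i$, then $z$ crosses a curve common to $f_{i-1}\mathcal M$ and $f_i\mathcal M$. So if $z$ is none of $\delta_{1-s},\dots,\delta_s$, consecutive sets in the list
$$jf_s\mathcal M,\ \dots,\ jf_1\mathcal M,\ \mathcal M,\ f_1\mathcal M,\ \dots,\ f_s\mathcal M$$
have overlapping projections to $z$. Hence $e(z)\le(2s+1)K$, as claimed.

Because the Heegaard surface is unique, $\max e=sN+O_j(1)$ is a topological invariant of $M$. Letting $N\to\infty$ gives infinitely many manifolds.

**Step 4: isometries.** Let $h$ be an isometry of $M$. It is isotopic to a diffeomorphism preserving the Heegaard surface. After replacing $h$ by $\tau h$ if necessary, this diffeomorphism preserves each side. It induces a mapping class $\eta$ of $\Sigma$, possibly orientation-reversing, that preserves each of $f\mathcal D$ and $jf\mathcal D$.

Then $\eta$ preserves $e$. By Step 3, for large $N$ it preserves each pair $\{\delta_i,\delta_{1-i}\}$ with $1\le i\le s$. It cannot exchange the two curves: $d_{\delta_i}(\delta_{1-i},fx)$ is large by (1), whereas $d_{\delta_{1-i}}(\delta_i,\eta fx)\le2B$ by (2). So $\eta$ fixes each of $\delta_{1-s},\dots,\delta_s$.

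In the annular cover of $\delta_1$, lifts of $\delta_0$ and $\delta_2$ that cross the core, oriented towards the same end, have algebraic intersection number $\pm N+O_j(1)$. The sign is determined by the orientation of $\Sigma$. An orientation-reversing map would change this sign, so $\eta$ preserves orientation.

Consequently $\eta$ commutes with $f_i=t_{\delta_i}^{n_i}\cdots t_{\delta_1}^{n_1}$, and so it fixes each $\gamma_i=f_i^{-1}\delta_i$. By Lemma 4(b), $\eta=1$. Since $\pi_1\Sigma\to\pi_1M$ is onto, $h$ induces the trivial outer automorphism of $\pi_1M$. Hence $h=1$. ∎

## 5. Proof of Theorem A

**Parts (1)–(3).** By Lemma 2, choose $j_0=w^{-1}\iota w$ with code $C$. By Proposition 1, $\mu(j_0)$ is an integral lift of $\mu_C$. The map $GL_g(\mathbb Z)\to GL_g(\mathbb F_2)$ is onto, so we may identify $\mathbb Z^g$ with $H^1(H;\mathbb Z)$ in such a way that $\mu\equiv\mu(j_0)\pmod 2$.

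Lemma 3 gives a Torelli conjugate $j$ of $j_0$ with $\mu(j)=\mu$. Apply Proposition 5 to $j$. By Lemmas 2 and 3, conjugation by a product of separating twists changes neither the code nor the cup product. This proves (1)–(3) for infinitely many manifolds.

**Volume.** Take $\mu=\mu(j_0)$ and $j=j_0$, and put $F=wf$. The gluing map is
$$F^{-1}\iota F=\iota\cdot(\iota F^{-1}\iota)F.$$
The first factor extends over $H'$. By Lemma 2 and Proposition 5(b), the rest is a product of powers of twists about curves of total length $O(g^2)$.

Place these curves at successive levels of the collar $\Sigma\times[0,1]$ in the double of $H$. Then $M$ is obtained by Dehn surgery on the resulting link. The exponents affect only the surgery coefficients.

For each triangle $\Delta$ of $\Sigma$, cut the prism $\Delta\times[0,1]$ horizontally at exactly those levels whose curve meets $\Delta$. Add the arcs of the curves as edges. Together with the triangulations of $H$ and $H'$, this gives a regular cell decomposition with $O(g^2)$ cells, in which each edge lies in a bounded number of faces. Two barycentric subdivisions yield a triangulation of the link exterior with $O(g^2)$ tetrahedra. Now apply (V).

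**Part (4).** Let $W$ be the quotient by $\tau$ of the complement of small invariant balls about the fixed points. Its boundary consists of $k$ projective planes. We use the following facts from [KP, §§2 and 4].

- The code $C$ is the image of $H^1(W;\mathbb F_2)\to H^1(\partial W;\mathbb F_2)$.
- A $Pin^-$-structure on $W$ gives signs $\epsilon_i=\pm1$, which distinguish the two structures on each projective plane. They satisfy $\sum_{x_i=1}\epsilon_i\equiv0\pmod4$ for all $x\in C$.
- If the signs can be chosen all equal, then $\tau$ is a Spin-involution.

Every compact 3-manifold has a $Pin^-$-structure, since $w_2+w_1^2=0$. Choose one on $W$, and let $y$ be the indicator vector of the negative signs. If $C$ is doubly even, the congruence says that $x\cdot y=0$ for all $x\in C$. Hence $y\in C$. Changing the structure by a class in $H^1(W;\mathbb F_2)$ that restricts to $y$ makes all signs positive. ∎

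## 6. Proof of Theorem B(a)

We assemble a realization from $O(k^2/\log k)$ copies of the 3-torus and then hyperbolize it.

### 6.1 An algebraic decomposition

Put $r=k/2$ and $V=\mathbb F_2^r$. Let $v_1,\dots,v_k\in V$ be the columns of a generator matrix of $C$. They span $V$. Self-duality gives $\sum v_i\otimes v_i=0$ and $\sum v_i=0$.

Work in the $\mathbb F_2$-vector space with basis $\{\langle v\rangle:v\in V\}$. A *cube* is an element
$$Q(a,b,c)=\sum_{\epsilon\in\{0,1\}^3}\langle\epsilon_1a+\epsilon_2b+\epsilon_3c\rangle,\qquad a,b,c\in V.$$

**Lemma 6.** *The element $\sum_i\langle v_i\rangle$ is a sum of $O(k^2/\log k)$ cubes.*

*Proof.* Write $X\approx X'$ if $X+X'$ is a sum of $O(k^2/\log k)$ cubes. We use this relation a bounded number of times. Put
$$[a,b]=\langle0\rangle+\langle a\rangle+\langle b\rangle+\langle a+b\rangle.$$
Then $[a,b]=[b,a]$ and $[a,a]=[a,0]=0$. Moreover
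$$[a,b+c]+[a,b]+[a,c]=Q(a,b,c).\tag{3}$$

For $x,y\in V^n$, put $[x,y]=\sum_i[x_i,y_i]$. Matrices of size $n$ act on such tuples. If $P=I+E_{pq}$ with $p\neq q$, then by (3) each of $[Px,y]$ and $[x,P^Ty]$ differs from $[x,y]+[x_q,y_p]$ by one cube.

Patel, Markov and Hayes [PMH] proved that every $P\in GL_n(\mathbb F_2)$ is a product of $O(n^2/\log n)$ such elementary matrices. Therefore
$$[Px,y]\approx[x,P^Ty]\qquad\text{for }P\in GL_n(\mathbb F_2),\ n\le k.\tag{4}$$

Let $u_i=v_1+\dots+v_{i-1}$, so that $u_1=u_{k+1}=0$. Since $k$ is even, telescoping gives $\sum\langle v_i\rangle=[u,v]$.

Let $e=(e_1,\dots,e_r)$ be the standard basis of $V$. The $u_i$ span $V$, so $u=P(e_1,\dots,e_r,0,\dots,0)$ for some invertible $P$. By (4),
$$\sum_i\langle v_i\rangle\approx[e,Se]$$
for some $r\times r$ matrix $S$.

The linear map $\langle v\rangle\mapsto v\otimes v$ sends $[a,b]$ to $a\otimes b+b\otimes a$. It kills all cubes and also $\sum\langle v_i\rangle$. Hence it kills $[e,Se]$, which means that $S$ is symmetric.

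Write $S=U+U^T+D$, with $U$ upper unitriangular and $D$ diagonal. Then $[e,De]=0$. By (3) and (4),
$$[e,Se]\approx[e,Ue]+[e,U^Te]\approx[e,Ue]+[Ue,e]=0.\qquad∎$$

### 6.2 Assembly

Call a labelling of the fixed points of an involution by elements of $V$ *admissible* if its composite with every linear functional on $V$ is the value vector of an equivariant double cover.

For each cube $Q(a,b,c)$ in Lemma 6, take $\mathbb R^3/\mathbb Z^3$ with the involution $-1$. Label the fixed point $\epsilon/2$ by $\epsilon_1a+\epsilon_2b+\epsilon_3c$. This is admissible, because the cover $\mathbb R/2\mathbb Z\to\mathbb R/\mathbb Z$ with the lift $-1$ has values $0$ and $1$ at $0$ and $\frac12$.

For each $i\le k$, also take $S^3$ with a linear involution having two fixed points. Label both by $v_i$, and call one of them $p_i$. Constant labellings are admissible.

Orient all these manifolds. Join them in a row by pairs of connected-sum tubes exchanged by the involution. By Lemma 6, the fixed points other than $p_1,\dots,p_k$ can be grouped into pairs with equal labels. For each pair, remove invariant balls about the two points and glue the boundary spheres by an orthogonal map compatible with the orientations. Such a map commutes with the antipodal map.

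An equivariant double cover of an invariant ball is determined by its value at the centre. So the covers glue, and the labelling remains admissible. We obtain an involution on a closed connected orientable manifold $K$ whose fixed points are $p_1,\dots,p_k$, with labels $v_1,\dots,v_k$. Its code contains $C$ and is self-dual, so it equals $C$.

The pieces and gluing maps can be taken from a fixed finite list. Thus $K$ has an invariant triangulation with $O(k^2/\log k)$ tetrahedra in which the $p_i$ are vertices. No other simplex is invariant, since its barycentre would be fixed.

### 6.3 Hyperbolization

We use the strict hyperbolization $\mathcal H$ of Charney and Davis [CD] in dimension 3; see also [LR, §§2–3]. It has the following properties.

- It is functorial for simplicial embeddings and takes a point to a point.
- The space $\mathcal H(K)$ is the union of compact polyhedra $\mathcal H(\sigma)$, one for each simplex $\sigma$, which intersect as the simplices do.
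- It takes a closed connected orientable 3-manifold to another such manifold, carrying a locally CAT$(-1)$ metric.

Put $M=\mathcal H(K)$. It is aspherical with word-hyperbolic fundamental group, so it is hyperbolic by geometrization. Its top-dimensional pieces are copies of one fixed polyhedron. Hence (V) gives $\operatorname{vol}M=O(k^2/\log k)$.

By functoriality, $M$ carries a PL involution. The smallest piece containing a fixed point is invariant, so the fixed points are exactly the $k$ points $\mathcal H(p_i)$. The involution can be smoothed: remove invariant stars of the fixed points, smooth the quotient, lift, and fill in linear balls. By (DL) it is an isometry of a hyperbolic metric.

Induction over the orbits of simplices gives an equivariant map $M\to K$ sending each $\mathcal H(\sigma)$ into $\sigma$. It is a bijection on fixed points. Pulling back double covers shows that the code of $M$ contains $C$, and hence equals $C$. ∎

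## 7. Proof of Theorem B(b)

There can be infinitely many hyperbolic manifolds below a given volume, so we count the codes directly. The argument adapts the thick–thin method of [BGLM], treating each Margulis tube as a single set of the cover.

**Lemma 7.** *There is an absolute constant $\kappa$ such that at most $(n+1)^{9n+3k}$ codes of length $k$ have a hyperbolic realization of volume at most $v$, where $n=\lceil\kappa v\rceil$.*

*Proof.* Write $M=\mathbb H^3/\pi$. Let $\Gamma$ be the group of all lifts of $1$ and $\tau$, so that $[\Gamma:\pi]=2$. Let $\sigma_l\in\Gamma$ be the point reflection in a lift of $p_l$. The Borel construction has fundamental group $\Gamma$, so
$$C=\{(\varphi(\sigma_1),\dots,\varphi(\sigma_k)):\varphi\in\operatorname{Hom}(\Gamma,\mathbb F_2)\}.\tag{5}$$

**A cover.** Fix $\varepsilon>0$ with $3\varepsilon$ less than the Margulis constant. For a maximal cyclic subgroup $Z<\pi$, put
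$$T_Z=\{x\in\mathbb H^3:d(x,zx)<\varepsilon\text{ for some }z\in Z\setminus\{1\}\}.$$
Call the nonempty sets $T_Z$ *tubes*. They are connected and open, they are permuted by $\Gamma$, and the stabilizer of $T_Z$ in $\pi$ is $Z$. By the Margulis lemma, an $\varepsilon$-ball meets at most one tube. In particular the tubes are disjoint.

Choose a maximal $\varepsilon$-separated set in the complement of the images of the tubes in $M$. It has $O(v)$ points, since the $\varepsilon/2$-balls about them are embedded and disjoint. Take the open $\varepsilon$-ball about one lift of each point, and one tube from each $\pi$-orbit. Call these sets $U_1,\dots,U_m$. Their $\pi$-translates cover $\mathbb H^3$.

A frontier point of a tube lies in no tube, so every tube meets a translate of one of the balls. Each ball meets at most one tube, so $m=O(v)$.

Put $Z_i=Z$ if $U_i=T_Z$, and $Z_i=\{1\}$ if $U_i$ is a ball. Let
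$$S_{ij}=\{\gamma\in\Gamma:U_i\cap\gamma U_j\ne\emptyset\}.$$
The total number of double cosets in the sets $Z_i\backslash S_{ij}/Z_j$ is $O(v)$, for the following reasons.

- The centres of the translated balls form two $\varepsilon$-separated families, one for each coset of $\pi$. So a ball meets boundedly many translated balls, counted with multiplicity.
- Each tube equals $\gamma U_j$ for exactly two pairs $(j,\gamma Z_j)$, and each $U_i$ meets at most one tube.
- The remaining case, in which $U_i$ is a tube and $U_j$ is a ball, follows from $S_{ij}=S_{ji}^{-1}$.

**Cocycles.** Call a family of functions $f_{ij}:S_{ij}\to\mathbb F_2$ a *cocycle* if
$$f_{ij}(\gamma)+f_{jl}(\delta)=f_{il}(\gamma\delta)\quad\text{whenever }U_i\cap\gamma U_j\cap\gamma\delta U_l\ne\emptyset.\tag{6}$$
Every homomorphism $\Gamma\to\mathbb F_2$ restricts to a cocycle.

Conversely, a cocycle defines a $\Gamma$-invariant Čech cocycle on the cover $\{\gamma U_i\}$, indexed by the pairs $(\gamma,i)$. The sets of this cover are connected and $\mathbb H^3$ is simply connected. So there is a function $\beta$, unique up to an additive constant, with
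$$f_{ij}(\gamma^{-1}\delta)=\beta(\gamma,i)+\beta(\delta,j)\quad\text{whenever }\gamma U_i\cap\delta U_j\ne\emptyset.$$
By uniqueness, $\beta(\eta\gamma,i)=\beta(\gamma,i)+\varphi(\eta)$ for a homomorphism $\varphi:\Gamma\to\mathbb F_2$. Then $f_{ii}=\varphi$ on $S_{ii}$.

Choose the lift of $p_l$ in some $U_{i(l)}$, so that $\sigma_l\in S_{i(l)i(l)}$. By (5), $C$ is the image of the space of cocycles under the $k$ evaluations $f\mapsto f_{i(l)i(l)}(\sigma_l)$.

**A short description.** Equation (6) shows that $f_{ii}$ is a homomorphism on $Z_i$, and that
$$f_{ij}(a\gamma b)=f_{ii}(a)+f_{ij}(\gamma)+f_{jj}(b)\qquad(a\in Z_i,\ b\in Z_j).$$
Take as variables the values of $f$ on a generator of each $Z_i$ and on a representative of each double coset. For suitable $\kappa$ there are at most $n$ variables. Every other value of $f$ is a fixed sum of at most three of them.

Substituting these sums in (6) describes the space of cocycles by linear equations, each involving at most nine variables. At most $n$ of these equations suffice. Each of the $k$ output coordinates involves at most three variables. There are at most $(n+1)^{9n+3k}$ such descriptions, and each determines $C$. ∎

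The number of self-dual codes of length $k$ is
$$\prod_{i=1}^{k/2-1}(2^i+1)\ge2^{k(k-2)/8}$$
(see [RS]). Take $v=\kappa_1k^2/\log k$ with $\kappa_1$ small. For large $k$, the bound in Lemma 7 is then at most $2^{k^2/16}$. The ratio of the two counts is less than $2^{-k^2/20}$ for large $k$. This proves Theorem B(b). Since $k!=2^{o(k^2)}$, the same conclusion holds for equivalence classes of codes. ∎

## References

- **[Be]** J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- **[BGLM]** M. Burger, T. Gelander, A. Lubotzky, S. Mozes, *Counting hyperbolic manifolds*, Geom. Funct. Anal. 12 (2002).
- **[CD]** R. Charney, M. Davis, *Strict hyperbolization*, Topology 34 (1995).
- **[CLY]** B. Chen, Z. Lü, L. Yu, *Self-dual binary codes from small covers and simple polytopes*, Algebr. Geom. Topol. 18 (2018).
- **[CZ]** T. Chinburg, Y. Zhang, *Every binary self-dual code arises from Hilbert symbols*, arXiv:1204.3115.
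- **[DL]** J. Dinkelbach, B. Leeb, *Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds*, Geom. Topol. 13 (2009).
- **[FM]** B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- **[He]** J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).
- **[Jo]** D. Johnson, *A survey of the Torelli group*, Contemp. Math. 20 (1983).
- **[KP]** M. Kreck, V. Puppe, *Involutions on 3-manifolds and self-dual, binary codes*, Homology Homotopy Appl. 10 (2008). Numbering follows arXiv:0707.1599.
- **[Kr]** M. Kreck, lecture abstract, University of Pennsylvania, math.upenn.edu/node/5962.
- **[LR]** J.-F. Lafont, L. Ruffoni, *Special cubulation of strict hyperbolization*, arXiv:2206.03620.
- **[MM]** H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).
- **[MS]** H. Masur, S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013).
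- **[PMH]** K. Patel, I. Markov, J. Hayes, *Optimal synthesis of linear reversible circuits*, Quantum Inf. Comput. 8 (2008).
- **[Pu]** V. Puppe, *Group actions and codes*, Canad. J. Math. 53 (2001).
- **[RS]** E. Rains, N. Sloane, *Self-dual codes*, in Handbook of Coding Theory, Elsevier, 1998.
- **[ST]** M. Scharlemann, M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).
- **[Su]** D. Sullivan, *On the intersection ring of compact three manifolds*, Topology 14 (1975).
- **[Th]** W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes.
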